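\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\wM}{\widetilde{\mathcal M}}
\newcommand{\cR}{\mathcal R}
\newcommand{\wR}{\widetilde{\mathcal R}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bE}{\mathbf E}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\hA}{\widehat A}
\newcommand{\hr}{\widehat\rho}
\newcommand{\oG}{\overline\Gamma}
\newcommand{\tG}{\widetilde\Gamma}
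\newcommand{\lie}{\mathfrak}
\newcommand{\git}{/\!\!/}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}

\title[The full fixed point locus]{The full fixed point locus in Higgs bundle moduli spaces and its irreducible components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a compact Riemann surface $X$, a connected semisimple complex group $G$ with centre $Z$, and a finite subgroup $\Gamma$ of $H^1(X,Z)\rtimes(\Aut(X)\times\Out(G))\times\C^*$, acting on the moduli space of $G$-Higgs bundles. The Prym--Narasimhan--Ramanan construction of Barajas accounts for the fixed points which are stable and simple. We show that a construction of the same kind gives exactly the whole fixed point locus once $\Gamma$ is replaced by a finite extension depending only on $G$ and $\Gamma$. We decompose the locus canonically into smooth pieces and characterize its irreducible components. When $\Gamma$ does not rescale the Higgs field and $X/\Gamma$ has genus at least two, we classify these components by discrete data. We count them for tensorization by a $Z$-bundle and every simple simply connected $G$.
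\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and statement of the problem}
This paper describes all the fixed points, smooth or singular, of a finite group acting on a moduli space of Higgs bundles. Throughout, $X$ is a compact Riemann surface and $G$ is a connected semisimple complex Lie group, with centre $Z$ and Lie algebra $\lie g$. We write $\cM$ for the moduli space of polystable $G$-Higgs bundles over $X$, and $\cM_{ss}$ for its open subset of stable and simple points. The group
\[
H^1(X,Z)\rtimes(\Aut(X)\times\Out(G))\times\C^*
\]
acts on $\cM$ by
\begin{equation}\label{eq-action}
(E,\phi)\cdot(\alpha,\eta,a,\mu)=\bigl(\eta^*\theta^{-1}(E\otimes\alpha),\,\mu\,\eta^*\theta^{-1}(\phi)\bigr),
\end{equation}
where $\theta\in\Aut(G)$ lifts $a$. We fix a finite subgroup $\Gamma$ and write its elements as $\gamma=(\alpha_\gamma,\eta_\gamma,a_\gamma,\mu_\gamma)$.

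Narasimhan--Ramanan \cite{NR} showed that a stable vector bundle fixed by tensorization with a torsion line bundle is a pushforward from an \'etale cover. Garc\'ia-Prada--Ramanan \cite{GR} treated $G$-Higgs bundles for cyclic $\Gamma$ acting trivially on $X$, and Barajas--Garc\'ia-Prada \cite{BG} extended the use of \'etale covers to principal bundles. The most general result is due to Barajas \cite[Theorem D]{Ba}, and also appears in Barajas--Basu--Garc\'ia-Prada \cite{BBG}. It builds a set $U$ from twisted equivariant Higgs pairs over \'etale covers of $X$, in the sense of \cite{BGGM}, such that
\begin{equation}\label{eq-old}
\cM_{ss}^\Gamma\subset U\subset\cM^\Gamma .
\end{equation}
The whole of the fixed point locus is known in special cases, for example by Nasser \cite{Na} in the setting of \cite{NR}, and by Andersen--Grove \cite{AG} for an automorphism of $X$ acting on bundles of rank two. Dualization in rank four is given in \cite{BG} as an example where some fixed points are missed. Our problem is to replace (\ref{eq-old}) by an equality and to find the irreducible components of $\cM^\Gamma$.

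\subsection*{Fixed points for general action}
We collect the parameters of the construction in a \emph{Prym datum} $D$ (Definition \ref{def-datum}). It specifies an \'etale cover $Y\to X$, a connected reductive subgroup $H\le G$, a subspace $V\subset\lie g$ and a kind of twisted equivariant $(H,V)$-Higgs pair over $Y$. The polystable Higgs bundles induced by these pairs form a subset $\wM(D)\subset\cM^\Gamma$. Given a surjection of finite groups $\tG\to\Gamma$, the data \emph{of type} $\tG$ have $H=G^\theta_0$ and $V=\lie g^\theta_\mu$, the identity component of the fixed subgroup and the $\mu$-weight space of an action $\theta$ of $\ker(\tG\to\Aut(X))$ on $G$. Let $U(\tG)$ be the union of the corresponding sets $\wM(D)$. Earlier work uses $\tG=\Gamma$; see Remark \ref{rem-compare}.

\medskip
{\bf Theorem A} (Theorem \ref{th-A}). {\it There is a surjection of finite groups $\tG\to\Gamma$ with nilpotent kernel, depending only on $G$ and the abstract group $\Gamma$, such that
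\[
\cM^\Gamma=U(\tG).
\]
Finitely many Prym data suffice in this union. If $\Gamma$ is cyclic, so is $\tG$.}
\medskip

The extension cannot be avoided. For every $G\neq1$ there is an action such that some irreducible component of $\cM^\Gamma$ is not contained in $U(\Gamma)$ (Example \ref{ex-heisenberg}).

Next we make the description unique. Every fixed point comes from exactly one \emph{saturated} datum and one \emph{regular} pair, up to isomorphism (Definition \ref{def-regular}). We call a fixed point \emph{rigid} if $\Gamma$ fixes only the vertex of a certain quotient of a quadratic cone in its deformation space (Definition \ref{def-rigid}).

\medskip
{\bf Theorem B} (Theorem \ref{th-B}). {\it There is a finite decomposition
\[
\cM^\Gamma=\bigsqcup_{[D]\ \mathrm{saturated}}\wM^{\mathrm{reg}}(D)
\]
into smooth locally closed subvarieties. Rigidity is constant on each connected component of each piece, and the irreducible components of $\cM^\Gamma$ are the closures of the rigid ones.}

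\subsection*{Fixed points in character varieties}
If $\mu$ is trivial then $\Gamma$ also acts algebraically on the character variety $\cR$ of $\pi_1(X)$ in $G$. In this case we introduce \emph{maximal} data, defined by a purely group-theoretic condition (Definition \ref{def-maximal}).

\medskip
{\bf Theorem C} (Theorem \ref{th-C}). {\it Suppose that $\mu$ is trivial and $X/\Gamma$ has genus at least two. The irreducible components of $\cM^\Gamma$, and those of $\cR^\Gamma$, are in bijection with the isomorphism classes of pairs $(D,t)$, where $D$ is a maximal datum and $t$ is one of the topological types listed in Proposition \ref{prop-rep}. The normalization of each component of $\cR^\Gamma$ is a finite quotient of a variety of twisted equivariant representations, whose dimension is given by (\ref{eq-dim}).}
\medskip

When $X$ has genus at least two, this covers every subgroup of $H^1(X,Z)\rtimes\Out(G)$. We work out the analogue of the situation of Narasimhan--Ramanan.

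\medskip
{\bf Theorem D} (Theorem \ref{th-D}). {\it Let $G$ be simple and simply connected, let $X$ have genus at least two, and let $\Gamma$ be generated by a non-trivial $Z$-bundle. The number of irreducible components of $\cM^\Gamma$ is given by Table \ref{table}. For $\mathrm{Sp}(2n,\C)$ it is $n+1$, and at most three of them are contained in the set $U$ of (\ref{eq-old}). For $E_7$ it is ten, and exactly four of them are contained in $U$.}

\subsection*{Methods and further developments}
As in \cite{GR,Ba}, we obtain reductions of structure group from the isomorphisms which exhibit a point as fixed. We do this for a whole group of symmetries at once, so that simplicity is not needed. The finite extension comes from an argument of Borel--Serre \cite{BS}. Theorem B rests on Luna's slice theorem \cite{Lu} and Simpson's local model \cite{S2}.

Theorem C requires the components of representation varieties of Fuchsian groups in non-connected reductive groups. For surface groups and connected targets these were found by Li \cite{Li}. Shu \cite{Sh} studies non-connected targets, and uses them together with quasi-isolated elements to estimate singular loci. We adapt the point count of Liebeck--Shalev \cite{LS}. Applying it to jets is an idea taken from Musta\c t\u a \cite{Mu} and Aizenbud--Avni \cite{AA}. The combinatorics in Theorem D is close to that of Borel--Friedman--Morgan \cite{BFM}.

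Outside the hypotheses of Theorem C we do not count the connected components of the pieces in Theorem B. That problem includes counting components of spaces of irreducible representations in real forms of $G$.

\section{Group actions and symmetries of Higgs bundles}

We regard a Higgs field as an equivariant horizontal holomorphic $1$-form on the total space of the principal bundle. Reductive groups need not be connected. Set $\oG:=\eta(\Gamma)$, let $\widetilde X\to X$ be the universal cover with Galois group $\pi$, and let $\Pi$ be the group of all lifts to $\widetilde X$ of elements of $\oG$. Thus $\Pi/\pi=\oG$. Set $\cR:=\Hom(\pi,G)\git G$.

\begin{theorem}[Non-abelian Hodge correspondence \cite{Hi,Do,Co,S1,S2}]\label{th-nah}
The Hitchin equations equip the smooth bundle underlying a polystable $G$-Higgs bundle with a flat connection whose holonomy is reductive. This induces a homeomorphism $\cM\to\cR$. A smooth isomorphism between two polystable Higgs bundles is an isomorphism of Higgs bundles if and only if it is flat.
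\end{theorem}

The construction commutes with pullback, with automorphisms of $G$ and with tensorization by $Z$-bundles.

View each $\alpha_\gamma$ as a homomorphism $H_1(X,\Z)\to Z$. The cocycle identity
\[
\alpha_{\gamma\gamma'}(b)=\alpha_\gamma(b)\,a_\gamma\bigl(\alpha_{\gamma'}(\gamma^{-1}b)\bigr)
\]
shows that $\Gamma$ acts, through $\eta$, on the finite abelian group $B:=H_1(X,\Z)/\bigcap_\gamma\ker\alpha_\gamma$. Let $X_\alpha\to X$ be the corresponding connected $B$-bundle. Its extension along $\alpha_\gamma:B\to Z$ is the $Z$-bundle $\alpha_\gamma$, and every $\eta_\gamma$ lifts to it. Set
\[
\bG:=G\times B,\qquad \hG:=\{(\gamma,\theta)\in\Gamma\times\Aut(G)\mid\theta\text{ lifts }a_\gamma\}.
\]
An element $u=(\gamma,\theta)\in\hG$ acts on $\bG$ and on $\lie g$ by
\[
u(g,b):=\bigl(\theta(g)\,\alpha_\gamma(\gamma b)^{-1},\,\gamma b\bigr),\qquad u\cdot v:=\mu_\gamma^{-1}\theta(v).
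\]
The first formula is an action by the cocycle identity. For a subgroup $S\le\hG$ we denote by $G^S_0\le G$ the identity component of $\bG^S$, and by $\lie g^S_\mu$ the space of invariants of the second action. For a $G$-bundle $E$ we write $\bE$ for the $\bG$-bundle $E\times_XX_\alpha$.

\begin{definition}
A \textbf{symmetry} of $(E,\phi)$ is a pair $(u,f)$, where $u=(\gamma,\theta)\in\hG$ and $f$ is a biholomorphism of $\bE$ covering $\eta_\gamma$, such that
\begin{equation}\label{eq-symmetry}
f(eg)=f(e)u(g)\quad(e\in\bE,\ g\in\bG),\qquad f^*\phi=u\cdot\phi .
\end{equation}
\end{definition}

Symmetries form a group $\cS$. It contains $\bG$ as a normal subgroup via $g\mapsto(\Int_g,\,e\mapsto eg^{-1})$, and conjugation by $(u,f)$ acts on $\bG$ as $u$. We set
\[
\hA:=\cS/\bG,\qquad A:=\Aut(E,\phi)/Z .
\]

\begin{lemma}
There is an exact sequence $1\to A\to\hA\to\Gamma$, and the image of the last map is the stabilizer of the isomorphism class of $(E,\phi)$. If $(E,\phi)$ is polystable then $\cS$ and $\hA$ are reductive algebraic groups.
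\end{lemma}

\begin{proof}
The homomorphism $q(g,b)=g\alpha_\gamma(b)$ takes $\bE$ to $E\otimes\alpha_\gamma$, and $q(u(g,b))=\theta(g)$. Hence a symmetry over $u$ amounts to a lift of $\eta_\gamma$ to $X_\alpha$ together with an isomorphism from $(E,\phi)$ to (\ref{eq-action}). This identifies the image. The symmetries over $u=1$ form the group $\Aut(E,\phi)\times B$. It meets $\bG$ in $Z\times B$, and together with $\bG$ it generates $\ker(\cS\to\Gamma)$. This identifies the kernel. In the polystable case $\Aut(E,\phi)$ is the centralizer of a reductive subgroup of $G$ by Theorem \ref{th-nah}, so it is reductive.
\end{proof}

A \textbf{supplement} in an algebraic group mapping onto $\Gamma$ is a closed reductive subgroup which still maps onto $\Gamma$.

\begin{lemma}\label{lemma-supplement}
There is a number $\nu$, depending only on $G$ and $|\Gamma|$, such that the group $\hA$ of any point of $\cM^\Gamma$ has a supplement of order at most $\nu$.
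\end{lemma}

\begin{proof}
Embed $G$ as a closed subvariety of a matrix algebra by a faithful representation. Being a centralizer, $\Aut(E,\phi)$ is the intersection of $G$ with a linear subspace. By B\'ezout's theorem it has at most $\deg G$ components. Thus, if $T$ is a maximal torus of $\hA$ with normalizer $N$, the order $n$ of $N/T$ is bounded in terms of $G$ and $|\Gamma|$.

Now we argue as in \cite{BS}. The class of $N$ in $H^2(N/T,T)$ is killed by $n$, so it comes from the $n$-torsion subgroup of $T$. Hence $N$ has a subgroup of order $n^{1+\dim T}$ mapping onto $N/T$. This subgroup meets every component of $\hA$, because $N$ does.
\end{proof}

\section{The Prym--Narasimhan--Ramanan construction for all fixed points}

\subsection{Twisted equivariant Higgs pairs}

\begin{definition}\label{def-datum}
A \textbf{Prym datum} $D=(\hH,\omega,V)$ consists of:
\begin{enumerate}
\item an extension of algebraic groups $1\to M\to\hH\to\oG\to1$, where $M\le\bG$ is a reductive subgroup, whose identity component we call $H$;
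\item a surjection $\omega:\Pi\to\hH/H$ over $\oG$, such that $\pi\to M/H\to B$ is the natural map;
\item an $M$-submodule $V\subset\lie g$, with an extension of the action to $\hH$.
\end{enumerate}
Consider the group
\[
N_D:=\{(u,k)\in\hG\times_{\oG}\hH\mid u(m)=kmk^{-1},\ u\cdot v=k\cdot v\ \text{ for all }m\in M,\ v\in V\}.
\]
It contains $M$ as a normal subgroup via $m\mapsto(\Int_m,m)$. We require that $A_D:=N_D/M$ map onto $\Gamma$.

An isomorphism $D\to D'$ consists of $g\in\bG$ and an isomorphism $\iota:\hH\to\hH'$ over $\oG$, such that $\iota|_M=\Int_g$, $\iota\omega=\omega'$, and $\Ad_g$ is an $\iota$-equivariant isomorphism $V\to V'$.
\end{definition}

Let $\Sigma_D$ be the subgroup of $\hG$ acting trivially on $X$, $M$ and $V$. The map $u\mapsto(u,1)$ identifies it with $\ker(A_D\to\oG)$. The curve $Y:=\widetilde X/\ker\omega$ is an \'etale cover of $X$ with Galois group $M/H$, and $\hH/H$ is the group of lifts of $\oG$ to $Y$.

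\begin{definition}
A \textbf{$D$-pair} $(P,\psi)$ consists of a holomorphic $H$-bundle $P\to Y$ and a horizontal holomorphic $V$-valued $1$-form $\psi$ on $P$, together with a holomorphic left action of $\hH$ on $P$ covering its action on $Y$. We require that $kp=pk^{-1}$ for $k\in H$, and that $k^*\psi=k\cdot\psi$ for $k\in\hH$.
\end{definition}

If $\hH$ is written as a twisted product $H\times_{\tau,c}(\hH/H)$, this is a $(\tau,c)$-twisted equivariant $(H,V)$-Higgs pair over $Y$ as in \cite{Ba,BGGM}.

The map $P\to X$ is an $M$-bundle. By condition (2), its extension to $\bG$ is $\bE$ for a $G$-bundle $E$, and $\psi$ extends to a Higgs field $\phi$. We say that $(P,\psi)$ \textbf{induces} $(E,\phi)$. Let $\wM(D)\subset\cM$ be the set of polystable Higgs bundles induced by $D$-pairs. Since polystability is imposed on $(E,\phi)$, no moduli space of $D$-pairs is needed.

\begin{proposition}\label{prop-extension}
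If a $D$-pair induces $(E,\phi)$, there is a natural inclusion $A_D\subset\hA$ over $\Gamma$. In particular $\wM(D)\subset\cM^\Gamma$.
\end{proposition}

\begin{proof}
For $(u,k)\in N_D$ define $f[p,g]:=[kp,u(g)]$ on $\bE=P\times_M\bG$. The first condition defining $N_D$ makes $f$ well defined. The second gives $f^*\phi=u\cdot\phi$ on $P$, hence on $\bE$. This embeds $N_D$ in $\cS$. An element of $\bG$ preserves $P$ only if it lies in $M$, so $N_D\cap\bG=M$.
\end{proof}

\subsection{Reductions of structure group}

\begin{proposition}\label{prop-reduction}
Let $(E,\phi)$ be a point of $\cM^\Gamma$ and let $F\le\hA$ be a supplement. Then $(E,\phi)$ is induced by a $D$-pair such that $F\subset A_D$ and, with $S:=F\cap\Sigma_D$,
\[
H=G^S_0,\qquad V=\lie g^S_\mu .
\]
The datum and the pair are canonically determined by $F$ up to isomorphism. As $(E,\phi)$ varies and $F$ runs over supplements of bounded finite order, only finitely many isomorphism classes of data occur.
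\end{proposition}

\begin{proof}
Let $\cS_F\le\cS$ be the preimage of $F$, and let $\mathcal K$ be the kernel of $\cS_F\to\oG$. For $e\in\bE$ let $S_e$ be its stabilizer in $\mathcal K$. The group $\bG$ acts simply transitively on each fibre, so $\mathcal K=\bG\rtimes S_e$. In particular $S_e$ is reductive, and it fixes $e'$ if and only if $S_e=S_{e'}$.

The fixed locus of $S_e$ in $\bE$ is a closed complex submanifold. It maps submersively to $X$, because taking invariants of tangent spaces is exact. As $e$ varies, the images of these loci are therefore open. Two images which meet belong to $\bG$-conjugate groups, so they coincide. As $X$ is connected, every image is $X$ and all the $S_e$ are conjugate under $\bG$.

Fix $e$ and put $S=S_e$. For $(u,f)\in S$ and $e'\in\bE^S$ we have $f(e'g)=e'u(g)$. Thus $S$ embeds in $\hG$, and $\bE^S$ is a holomorphic reduction of $\bE$ to $\bG^S$. By (\ref{eq-symmetry}), the restriction of $\phi$ to $\bE^S$ takes values in $V:=\lie g^S_\mu$.

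Let $P$ be the connected component of $\bE^S$ through $e$. It is a reduction to an open subgroup $M\le\bG^S$, with identity component $H=G^S_0$. Its translates under $\bG$ are the connected components of the level sets of $e'\mapsto S_{e'}$, so $\cS_F$ permutes them. Hence the stabilizer $N$ of $P$ in $\cS_F$ satisfies
\[
\cS_F=\bG N,\qquad N\cap\bG=M,\qquad N\cap\mathcal K=M\times S .
\]
The subgroup $S$ is the kernel of the action of $N$ on $P$. Therefore $\hH:=N/S$ is an extension of $\oG$ by $M$ which acts on $P$ and on $V$. The curve $Y:=P/H$ is a connected \'etale cover of $X$, and $\hH/H$ is the group of lifts of $\oG$ to it. A covering map $\widetilde X\to Y$ over $X$ defines $\omega$. The natural map $N\to N_D$ gives $F=N/M\subset A_D$. So $D$ is a Prym datum and $(P,\phi|_P)$ is the required pair.

The choice of $P$ is unique up to $\bG$, and that of $\widetilde X\to Y$ up to $M$. Conjugation by the relevant element identifies the results.

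Finally let $F$ have bounded order. There are finitely many possibilities for $F\to\Gamma$, and this map determines the outer action of $F$ on $\bG$. The centre of $\bG$ is finite, so there are finitely many possible extensions $\cS_F$. Each has finitely many $G$-conjugacy classes of subgroups $S$ of bounded order. The group $N$ is open in the normalizer of $S$, and $\Pi$ is finitely generated. This leaves finitely many choices for $N$ and $\omega$.
\end{proof}

\subsection{The fixed point theorem}

\begin{definition}
Let $\tG\to\Gamma$ be a surjection of finite groups. A datum $D$ is \textbf{of type $\tG$} if there is a homomorphism $\tG\to A_D$ over $\Gamma$ such that the image $S\le\Sigma_D$ of $\ker(\tG\to\oG)$ satisfies $H=G^S_0$ and $V=\lie g^S_\mu$. We denote by $U(\tG)$ the union of the sets $\wM(D)$ over all data of type $\tG$.
\end{definition}

Propositions \ref{prop-extension} and \ref{prop-reduction} give
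\begin{equation}\label{eq-lift}
(E,\phi)\in U(\tG)\iff\tG\to\Gamma\text{ lifts to a homomorphism }\tG\to\hA .
\end{equation}
They also show that finitely many data suffice in the union.

\begin{remark}\label{rem-compare}
By (\ref{eq-lift}), $U(\Gamma)$ is the locus where $\hA\to\Gamma$ splits. It contains $\cM_{ss}^\Gamma$, where $\hA=\Gamma$. If $\alpha$ is trivial, a splitting is a twisted equivariant structure up to $Z$-valued cochains, so $U(\Gamma)$ is the union in \cite[Theorem A]{Ba}. If $\eta$ is trivial and $S$ is the graph of a lift $\theta$ of $a$, a reduction of $\bE$ to $\bG^S$ amounts to a reduction of $E$ to the group $G_\theta$ of \cite{Ba} with characteristic class $\alpha$. So $U(\Gamma)$ is then the union in \cite[Theorems B and C]{Ba}. Our comparisons with (\ref{eq-old}) use only these two cases.
\end{remark}

\begin{theorem}\label{th-A}
There is a surjection of finite groups $\tG\to\Gamma$ with nilpotent kernel, depending only on $G$ and the abstract group $\Gamma$, and there are finitely many data $D_1,\dots,D_m$ of type $\tG$, such that
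\[
\cM^\Gamma=U(\tG)=\wM(D_1)\cup\dots\cup\wM(D_m).
\]
If $\Gamma$ is cyclic then so is $\tG$.
\end{theorem}

\begin{proof}
Take $\nu$ from Lemma \ref{lemma-supplement}. Form the fibre product over $\Gamma$ of all the surjections $F\to\Gamma$ with $|F|\le\nu$, one from each isomorphism class. Let $\tG$ be minimal among its subgroups mapping onto $\Gamma$. By Lemma \ref{lemma-supplement}, $\tG\to\Gamma$ lifts to $\hA$ for every fixed point, so (\ref{eq-lift}) gives the equality.

By minimality, the kernel of $\tG\to\Gamma$ lies in every maximal subgroup of $\tG$. It is thus contained in the Frattini subgroup, which is nilpotent. Also by minimality, any lifts of generators of $\Gamma$ generate $\tG$.
\end{proof}

\section{Irreducible components when the action is general}

\subsection{The canonical datum}

\begin{definition}\label{def-regular}
A datum $D$ is \textbf{saturated} if $H=G_0^{\Sigma_D}$ and $V=\lie g_\mu^{\Sigma_D}$. A $D$-pair is \textbf{regular} if it induces a polystable Higgs bundle with $\hA=A_D$. We denote by $\wM^{\mathrm{reg}}(D)$ the set of points induced by regular $D$-pairs.
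\end{definition}

\begin{proposition}\label{prop-canonical}
Every point of $\cM^\Gamma$ is induced by a regular pair for a saturated datum. The datum and the pair are unique up to isomorphism.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop-reduction} with $F=\hA$. Since $F\subset A_D\subset\hA$, the pair is regular and $S=\Sigma_D$, so $D$ is saturated.

Conversely, let a regular pair $(P,\psi)$ for a saturated datum induce $(E,\phi)$. The group $\Sigma_D$ fixes $P\subset\bE$ pointwise and maps onto $\ker(\hA\to\oG)$. It is therefore the group $S_e$ attached to $F=\hA$ and any $e\in P$. By saturation, $P$ is a component of its fixed locus and $V=\lie g_\mu^{S_e}$. The stabilizer of $P$ is $N_D$, because $N_D/M=\hA$. So the pair is the one constructed above.
\end{proof}

\subsection{Local structure}
Let $x=(E,\phi)\in\cM^\Gamma$, and let $\HH^i$ be the hypercohomology of the complex $[\phi,\cdot\,]:E(\lie g)\to E(\lie g)\otimes K_X$. The group $\hA$ acts on $\HH^1$ and multiplies the symplectic form $\Omega$ of Serre duality by a character. The quadratic cone of $x$ is
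\[
\cC:=\{v\in\HH^1\mid[v,v]=0\in\HH^2\}=\{v\in\HH^1\mid\Omega(\xi v,v)=0\text{ for all }\xi\in\operatorname{Lie}A\}.
\]
Let $\cC'$ be its intersection with the $A$-stable complement of $(\HH^1)^A$. The second description shows that $\cC=(\HH^1)^A\times\cC'$.

\begin{definition}\label{def-rigid}
The point $x$ is \textbf{rigid} if the vertex is the only point of $\cC'\git A$ fixed by $\Gamma=\hA/A$.
\end{definition}

This is a condition on the finite-dimensional representation $(\HH^1,\Omega)$ of $\hA$ alone.

Choose a $\oG$-orbit $Q\subset X$. We use the following results of Simpson \cite[Section 9 and Theorem 10.4]{S2}. Semistable Higgs bundles framed along $Q$ have a fine moduli scheme $R$. The map $R\to\cM$ is a good quotient by $G^Q$, whose closed orbits are the polystable ones. The completion of $R$ at a polystable point is that of $\cC\times\C^l$ at the origin, for some $l$, compatibly with the Kodaira--Spencer map. (Simpson frames at one point; further framings give a principal bundle over his scheme.)

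A framing identifies $\bE|_Q$ with $G\times X_\alpha|_Q$. Let $\mathcal T$ be the group of pairs $(u,t)$, where $u=(\gamma,\theta)\in\hG$ and $t$ is a bijection of $G\times X_\alpha|_Q$ which covers a lift of $\eta_\gamma$ and satisfies $t(eg)=t(e)u(g)$. Transport of structure defines an action of $\mathcal T$ on $R$ and on the universal bundle, and the stabilizer of a point is its group $\cS$. The subgroup $\bG$ acts trivially on $R$. Hence $\mathbb G:=\mathcal T/\bG$, a reductive extension of $\Gamma$ by $G^Q/Z$, acts on $R$ with stabilizers $\hA$.

Luna's theorem \cite{Lu} provides an $\hA$-stable affine subscheme $W\subset R$ through a framing of $x$, such that $\mathbb G\times_{\hA}W\to R$ is strongly \'etale. This map preserves stabilizers and closed orbits, and induces a $\Gamma$-equivariant \'etale map $W\git A\to\cM$.

\begin{lemma}\label{lemma-cone}
The completions of $W$ at $x$ and of $\cC$ at $0$ are $\hA$-equivariantly isomorphic.
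\end{lemma}

\begin{proof}
Let $(\mathcal O,\lie m)$ be the completed local ring of $W$. That of $R$ is $\mathcal O[[y_1,\dots,y_l]]$. By Simpson's theorem, the tangent cone of $W$ is $\cC$, and $\mathcal O[[y]]$ has an Euler derivation. Restricting it to $\mathcal O$ and then setting $y=0$ gives a derivation of $\mathcal O$ which preserves $\lie m$ and is the identity on $\lie m/\lie m^2$. Averaging over a maximal compact subgroup makes it $\hA$-invariant and preserves these properties. It acts as $j$ on $\lie m^j/\lie m^{j+1}$. Its eigenspaces therefore give an equivariant isomorphism of $\mathcal O$ with the completion of its associated graded ring.
\end{proof}

\begin{theorem}\label{th-B}
The variety $\cM^\Gamma$ is the disjoint union of the sets $\wM^{\mathrm{reg}}(D)$, where $D$ runs over the isomorphism classes of saturated data. Moreover:
\begin{enumerate}
\item Finitely many of these sets are non-empty. Each is a smooth locally closed subvariety, of dimension $\dim(\HH^1)^{\hA}$ at $x$.
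\item In each connected component of $\wM^{\mathrm{reg}}(D)$, either every point is rigid or none is.
\item The irreducible components of $\cM^\Gamma$ are the closures of the connected components consisting of rigid points.
\end{enumerate}
\end{theorem}

\begin{proof}
The decomposition is Proposition \ref{prop-canonical}. Take $x\in\wM^{\mathrm{reg}}(D)$. By Lemma \ref{lemma-cone}, $W^{\hA}$ is smooth at $x$ with tangent space $(\HH^1)^{\hA}$. We claim that it coincides with $\wM^{\mathrm{reg}}(D)$ in an analytic neighbourhood of $x$.

A nearby fixed point is represented by some $w\in W$ with closed orbit. Its group is the stabilizer of $w$ in $\hA$, which can be isomorphic to $A_D=\hA$ only if it is all of $\hA$. Conversely, let $\mathbb B$ be a ball around $x$ in $W^{\hA}$. The group $\cS$ acts on the universal bundle over $X\times\mathbb B$, and its action over $Q$ does not depend on the point of $\mathbb B$. The construction of Proposition \ref{prop-reduction} applies over $X\times\mathbb B$. Since $\mathbb B$ is contractible, the resulting reduction $P$ is connected over each copy of $X$. Hence $S$, $N$ and $\omega$ are constant on $\mathbb B$, which proves the claim.

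Near $x$, the set of fixed points whose stabilizer in $\mathbb G$ is conjugate to $\hA$ also coincides with $W^{\hA}$. These sets are locally closed and finite in number \cite{Lu}. The two partitions of $\cM^\Gamma$ thus have the same connected components, and (1) follows.

On $\mathbb B$ the dimensions of $\HH^0$ and $\HH^2$ equal $\dim A$. So the spaces $\HH^1$ form a vector bundle with an $\hA$-action, which we may trivialize equivariantly near $x$. Then $\Omega_w=\Omega_x(J_w\cdot,\cdot)$, where $J_w$ is equivariant, self-adjoint and close to the identity. Its square root is an equivariant isomorphism between the two symplectic spaces. This proves (2).

Taking $A$-invariants in Lemma \ref{lemma-cone}, and then $\Gamma$-fixed points, we get
\[
\dim_x\cM^\Gamma=\dim(\HH^1)^{\hA}+\dim(\cC'\git A)^\Gamma .
\]
The last variety is a cone. So $x$ is rigid if and only if $\cM^\Gamma$ and $\wM^{\mathrm{reg}}(D)$ have the same dimension at $x$. The connected components in (1) are irreducible and finite in number, and (3) follows.
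\end{proof}

\section{Fixed points in character varieties}

In this section $\mu$ is trivial and $X/\Gamma$ has genus $h\ge2$. Thus
\[
\Pi=\Bigl\langle a_1,b_1,\dots,a_h,b_h,c_1,\dots,c_n\Bigm| c_j^{e_j}=1,\ \prod_i[a_i,b_i]\prod_jc_j=1\Bigr\rangle ,
\]
where the $e_j$ are the branching orders of $X\to X/\Gamma$. A representation is \textbf{dense} if its image is Zariski dense. A property holds for a \textbf{very general} point of an irreducible variety if it holds outside countably many proper closed subvarieties. If one member of an irreducible family of representations is dense, then so is a very general one. Indeed, it is a closed condition that some non-zero function in a given finite-dimensional space vanish on the image.

\subsection{Representations in non-connected groups}

\begin{lemma}\label{lemma-commutator}
Let $H$ be semisimple and simply connected, and let $\beta_{ij}\in\Aut(H)$. The morphism
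\[
w:H^{2h}\to H,\qquad w(x,y)=\prod_{i=1}^h\beta_{i1}(x_i)\,\beta_{i2}(y_i)\,\beta_{i3}(x_i)^{-1}\beta_{i4}(y_i)^{-1},
\]
is flat and surjective, with normal irreducible fibres.
\end{lemma}

\begin{proof}
Consider first the same map for a finite group $K$. Let $\chi$ be an irreducible unitary representation of $K$, of degree $d_\chi$. By Schur orthogonality, the average of $\chi(\beta_1(x)\beta_2(y)\beta_3(x)^{-1}\beta_4(y)^{-1})$ over $K^2$ vanishes unless $\chi\beta_3=J(\chi\beta_1)J^{-1}$ and $\chi\beta_4=L(\chi\beta_2)L^{-1}$ for unitary matrices $J$ and $L$. In that case it equals $d_\chi^{-2}J^{-1}LJL^{-1}$. Fourier inversion gives, for every $z\in K$,
\begin{equation}\label{eq-count}
\left|\frac{|w^{-1}(z)|}{|K|^{2h-1}}-1\right|\le\sum_{\chi\ne1}d_\chi^{2-2h}\le\sum_{\chi\ne1}d_\chi^{-2}.
\end{equation}

We claim that the last sum tends to zero for $K=H(\mathbb F_q[\epsilon]/\epsilon^2)=\lie h(\mathbb F_q)\rtimes K_0$, where $K_0=H(\mathbb F_q)$ is split and $q$ runs over the powers of a large prime. We may assume that $H$ is simple of rank $\ell$. The group $K_0$ has $O(q^\ell)$ conjugacy classes \cite{LP}, and its non-trivial irreducible representations have degree $\gg q^\ell$ \cite{LaS}. These contribute $O(q^{-\ell})$.

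Every other irreducible representation lies over a non-zero $K_0$-orbit $o$ in $\lie h^*(\mathbb F_q)$ and has degree at least $|o|$. The number of those over $o$ is the class number of the stabilizer, which is at most $|o|$ times that of $K_0$. The total contribution is thus $O(q^\ell\sum_o|o|^{-1})$. Each fibre of the Chevalley map contains a bounded number of orbits. So there are $O(q^\ell)$ regular orbits, of size $\gg q^{\dim H-\ell}$, and $O(q^{\ell-1})$ other non-zero orbits, of size $\gg q^{2\ell}$. If $\ell\ge2$ then $\dim H-\ell>2\ell$ and the contribution is $O(q^{-1})$. If $\ell=1$ there are $O(q)$ non-zero orbits, of size $\gg q^2$ and with stabilizers of order $O(q)$, so it is $O(q^{-2})$. The claim follows.

Now let $\Phi$ be a scheme-theoretic fibre of $w$ over $\C$, and put $d=(2h-1)\dim H$. Its tangent scheme $T\Phi$ is a fibre of the tangent map of $w$, so all its components have dimension at least $2d$. Spread everything out over a finitely generated ring. By (\ref{eq-count}), the reductions of $T\Phi$ in large characteristic have $(1+o(1))q^{2d}$ points over $\mathbb F_q$. The Lang--Weil estimates show that $T\Phi$ is irreducible of dimension $2d$.

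Hence $\Phi$ is irreducible of dimension $d$. So it is a local complete intersection, and $w$ is flat. Over singular points the fibres of $T\Phi\to\Phi$ have dimension at least $d+1$. Since $T\Phi$ is irreducible of dimension $2d$, the singular locus has dimension at most $d-2$. By Serre's criterion $\Phi$ is normal.
\end{proof}

Let $\hH$ be a reductive group with identity component $H$, and let $\omega:\Pi\to\hH/H$ be surjective. A \textbf{local type} is a tuple $\sigma=(\sigma_1,\dots,\sigma_n)$, where $\sigma_j$ is an $H$-conjugacy class of elements of order dividing $e_j$ in the coset $\omega(c_j)$. There are finitely many local types, and the classes $\sigma_j$ are closed. The long relation of $\Pi$ defines a morphism
\[
r:\Xi_\sigma:=\prod_i\bigl(\omega(a_i)\times\omega(b_i)\bigr)\times\prod_j\sigma_j\longrightarrow H .
\]
The variety $\Hom_\omega(\Pi,\hH)$ of homomorphisms lifting $\omega$ is the disjoint union over $\sigma$ of the fibres $r^{-1}(1)$. We call its connected components \textbf{topological types}.

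\begin{proposition}\label{prop-rep}
Fix a local type $\sigma$.
\begin{enumerate}
\item The variety $r^{-1}(1)$ is normal. It is non-empty if and only if $r(\Xi_\sigma)\subset[\hH,H]$. In that case its components form a torsor under the torsion subgroup of $\pi_1(H)/r_*\pi_1(\Xi_\sigma)$. For $n=0$ this quotient is the group of $\hH/H$-coinvariants of $\pi_1(H)$.
\item A very general point of each component $t$ is dense, and
\begin{equation}\label{eq-dim}
\dim t\git H=(2h-2)\dim H+\sum_j\dim\sigma_j+2\dim Z(\hH).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a point $(a_i,b_i,c_j)$ of $\Xi_\sigma$. The map $(x,y,z)\mapsto(x_ia_i,y_ib_i,z_jc_jz_j^{-1})$ is a fibre bundle $H^{2h+n}\to\Xi_\sigma$. Moving constants to the right, its composition with $r$ takes the form
\begin{equation}\label{eq-word}
w(x,y)\prod_j\beta_j(z_j)\beta'_j(z_j)^{-1}\cdot r_0 ,
\end{equation}
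with $w$ as in Lemma \ref{lemma-commutator}, $\beta_j,\beta_j'\in\Aut(H)$ and $r_0\in H$.

We first record a linear fact. For an $\hH$-module $L$, the word (\ref{eq-word}) without $r_0$ defines a homomorphism $L^{2h+n}\to L$, whose cokernel is the group of coinvariants under the $a_i,b_i,c_j$. Indeed, one commutator gives $(1-aba^{-1})x+(a-[a,b])y$, and a homomorphism $\xi$ from $L$ kills these elements exactly when $\xi a=\xi b=\xi$. One conjugate gives $(1-c)z$. Induction on the factors from the left proves the fact.

(1) The universal cover of $H$ is $\widetilde H=H^{sc}\times\lie z$, where $\lie z$ is the centre of $\lie h$. Lift (\ref{eq-word}) to $\tilde r:\widetilde H^{2h+n}\to\widetilde H$, which is a product of two maps. A fibre of the first is a base change of $w$ to the smooth connected variety $(H^{sc})^n$. By Lemma \ref{lemma-commutator} it is non-empty, normal and connected. The second map is affine, and its image is a translate of $\lie z_1:=\sum_{k\in\hH}(k-1)\lie z$. Hence the non-empty fibres of $\tilde r$ are normal and connected, and $r(\Xi_\sigma)$ is a coset of $[\hH,H]$. The preimage of $r^{-1}(1)$ in $\widetilde H^{2h+n}$ is the disjoint union of the fibres $\tilde r^{-1}(\lambda)$ for $\lambda\in\pi_1(H)$. This gives normality and the criterion for non-emptiness.

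Put $I:=r_*\pi_1(\Xi_\sigma)$. Then $\tilde r$ descends to $\bar r:\Xi_\sigma\to\widetilde H/I$. By path lifting, $\tilde r^{-1}(\lambda)$ maps onto $\bar r^{-1}(\lambda+I)$. So the components of $r^{-1}(1)$ correspond to the classes in $\pi_1(H)/I$ with a prescribed image in $\lie z/\lie z_1$. The image of $\pi_1(H^{2h+n})$ has finite index in $\pi_1(\Xi_\sigma)$, and index one if $n=0$. By the linear fact, $I$ contains $\sum_k(k-1)\pi_1(H)$ with finite index, and equals it if $n=0$. The kernel of $\pi_1(H)/I\to\lie z/\lie z_1$ is therefore the torsion subgroup.

(2) We claim that any two cosets of $H$ contain a pair generating a group whose closure contains $H$. Let $K$ be a maximal compact subgroup of $\hH$. For a closed subgroup $L\le K$, the pairs lying in a conjugate of $L$ form a smooth image of a manifold of dimension $\dim K+\dim L$. This set has measure zero in $K^2$ if $\dim L<\dim K$. There are countably many conjugacy classes of such $L$, which proves the claim.

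By the linear fact, each of the $h$ factors of $w$, as a map $(H^{sc})^2\to H^{sc}$, is submersive at such a pair, hence dominant. So for general $(x_1,y_1)$ we can solve the $H^{sc}$-part of the relation for $(x_2,y_2)$. It follows that a very general $\hr\in t$ is dense modulo $Z(H)$.

We may multiply $\hr$ by $\exp\zeta$, for any cocycle $\zeta\in Z^1(\Pi,\lie z)$, without leaving $t$. The values of these cocycles on $\ker\omega$ span a submodule of $\lie z$. A complementary submodule $\lie n$ has $H^1(\Pi,\lie n)=0$, since restriction to $\ker\omega$ is injective on $H^1$. But $\dim H^1(\Pi,\lie n)\ge(2h-2)\dim\lie n$, so $\lie n=0$. Thus, for very general $\hr$, no non-trivial character of $H$ kills $\hr(\ker\omega)$. Together with the previous paragraph, this shows that $\hr$ is dense.

By the proof of (1), $\dim t=\dim\Xi_\sigma-\dim[\hH,H]$, and $\dim[\hH,H]=\dim H-\dim Z(\hH)$. Dense representations have closed orbits of dimension $\dim H-\dim Z(\hH)$. This gives (\ref{eq-dim}).
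\end{proof}

\subsection{Classification of the components}
Since $\mu$ is trivial, the data produced by Proposition \ref{prop-reduction} have $V=\lie h$ with the adjoint action of $\hH$. From now on we consider only such data. Set $\Rep(D):=\Hom_\omega(\Pi,\hH)$. Restricting to $\pi$ and projecting to $G$ gives a morphism $\Rep(D)\git H\to\cR$. We denote the image of a topological type $t$ by $\wR(D,t)$.

By Theorem \ref{th-nah}, the symmetries of a polystable Higgs bundle are those of its flat connection. The reduction $P$ of Proposition \ref{prop-reduction} is therefore flat, with an $\hH$-invariant connection. A horizontal lift $s:\widetilde X\to P$ of $\widetilde X\to Y$ defines $\hr\in\Rep(D)$ by $s(qy)=\hr(q)s(y)$ for $q\in\Pi$.

Conversely, a reductive $\hr\in\Rep(D)$ defines such a flat bundle $P$, and the formula of Proposition \ref{prop-extension} gives $A_D\subset\hA$. If $H=G^S_0$ for some $S\le\Sigma_D$, then $P$ is a component of $\bE^S$, so it is also a $D$-pair. For such $D$ the set $\wM(D)$ corresponds to $\bigcup_t\wR(D,t)$.

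\begin{lemma}\label{lemma-dense}
\begin{enumerate}
\item The morphism $\Rep(D)\git H\to\cR$ is finite.
\item If $\hr\in\Rep(D)$ is dense, the induced point has $\hA=A_D$.
\item Let $\hr\in\Rep(D)$ be dense and let $\hr'\in\Rep(D')$ be reductive, with the same image in $\cR$. Then $\hr'$ is dense if and only if $\dim H'=\dim H$. In that case some isomorphism $D\to D'$ takes $\hr$ to $\hr'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For reductive groups $L\le L'$, the map $L^m\git L\to L'^m\git L'$ is finite \cite{Vi,Ma}. Apply this to $M\le\bG$ and to an embedding of $\hH$ in a general linear group. It remains to see that restriction from $\Pi$ to $\pi$ is finite on character varieties of general linear groups. Their coordinate rings are generated by traces \cite{Pr}. For $q\in\Pi$, the trace of $q$ is integral over the ring generated by the traces of the powers of $q^{|\oG|}\in\pi$.

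(2) After composing with an element of $\bG$, a symmetry $(u,f)$ satisfies $f(s(y))=s(qy)$ for some $q\in\Pi$. Then $u$ agrees with conjugation by $\hr(q)$ on $\hr(\pi)$, which is dense in $M$. So the symmetry is given by $(u,\hr(q))\in N_D$.

(3) After conjugation we have $\hr|_\pi=\hr'|_\pi$. The closure of the image of $\hr'$ has dimension $\dim H$ and meets every component of $\hH'$, which gives the first statement. If $\hr'$ is dense then $M=M'$, and both $\hH$ and $\hH'$ are identified with $(M\rtimes\Pi)/\pi$. Here the action of $\Pi$ on $M$ is determined by its action on the dense subgroup $\hr(\pi)$.
\end{proof}

\begin{definition}\label{def-maximal}
A datum $D$ is \textbf{maximal} if $G_0^{F\cap\Sigma_D}=H$ for every finite supplement $F\le A_D$.
\end{definition}

\begin{theorem}\label{th-C}
Suppose that $\mu$ is trivial and $X/\Gamma$ has genus at least two.
\begin{enumerate}
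\item The map $(D,t)\mapsto\wR(D,t)$ is a bijection from the isomorphism classes of maximal data with a topological type to the irreducible components of $\cR^\Gamma$. Under Theorem \ref{th-nah} these correspond to the irreducible components of $\cM^\Gamma$.
\item The normalization of such a component is the quotient of $t\git H$ by $\Aut(D,t)$, which acts through a finite group. Its dimension is (\ref{eq-dim}).
\item The corresponding component of $\cM^\Gamma$ is contained in $U(\Gamma)$ if and only if $A_D\to\Gamma$ splits. It meets $\cM_{ss}$ if and only if $A_D=\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop-rep} and Lemma \ref{lemma-dense}(1), each $\wR(D,t)$ is closed and irreducible, and its very general point comes from a dense representation. By Theorem \ref{th-A}, $\cR^\Gamma$ is a finite union of such sets with $D$ of type $\tG$. So every irreducible component is one of them.

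Suppose that $D$ is not maximal, and let $F$ be a finite supplement violating Definition \ref{def-maximal}. Apply Proposition \ref{prop-reduction} with $F$ to the points of $\wR(D,t)$. This covers $\wR(D,t)$ by finitely many sets $\wR(D',t')$ with $\dim H'>\dim H$, so one of them contains it. The inclusion is strict by Lemma \ref{lemma-dense}(3). Hence $\wR(D,t)$ is not a component.

Suppose that $D$ is maximal, and let $\wR(D',t')$ be a component containing $\wR(D,t)$, with $D'$ of type $\tG$. Take a dense $\hr\in t$ and a reductive $\hr'\in t'$ with the same image. Then $A_{D'}\subset\hA=A_D$, so the image of $\tG$ is a finite supplement $F\le A_D$. The groups $H'$ and $G_0^{F\cap\Sigma_D}=H$ are both of the form $G_0^{S_e}$ for this $F$, in the notation of the proof of Proposition \ref{prop-reduction}. So they are conjugate, and Lemma \ref{lemma-dense}(3) gives $(D,t)\cong(D',t')$. Hence $\wR(D,t)$ is a component. The same lemma, applied at a very general point, gives injectivity.

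Finally, a homeomorphism of complex varieties takes irreducible components to irreducible components \cite[Lemma A.8]{GL}. This gives the statement about $\cM^\Gamma$.

(2) The group $\Aut(D,t)$ preserves the finite map from the normal variety $t\git H$ to $\wR(D,t)$, so it acts through a finite group. By Lemma \ref{lemma-dense}(3), a very general fibre is one orbit. The quotient is thus normal, and it is finite and birational over $\wR(D,t)$.

(3) We have $A_D\subset\hA$ at every point of the component, with equality at a very general one. Now use (\ref{eq-lift}) and the fact that $\cM_{ss}$ is the locus where $A=1$.
\end{proof}

\begin{example}\label{ex-heisenberg}
Let $G\ne1$, let $T$ be a maximal torus, and let $s\in T$ be regular of finite order $p$. The Heisenberg group $\mathcal H$ over $\Z/p$ is generated by two elements, so it is a quotient of the fundamental group $\Pi$ of a curve of genus two. Let $X$ be the cover with Galois group $\Gamma=\mathcal H/Z(\mathcal H)=(\Z/p)^2$, acting on $\cM$ by pullback.

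Form the central product $\hH$ of $T$ and $\mathcal H$, identifying a generator of $Z(\mathcal H)$ with $s$. This is a datum with $M=T$ and $\Rep(D)\neq\emptyset$. We have $A_D\cong\hH/Z$ and $\Sigma_D=T/Z$. Every supplement contains the class of $s$, which is a commutator of lifts of elements of $\Gamma$. So $D$ is maximal and $A_D\to\Gamma$ does not split. By Theorem \ref{th-C}, $\cM^\Gamma$ has an irreducible component of dimension $4\dim T$ which is not contained in $U(\Gamma)$.
\end{example}

\section{Action of the group generated by a $Z$-bundle}

Let $G$ be simple and simply connected, and let $X$ have genus $g\ge2$. Let $\Gamma$ be generated by a non-trivial $\alpha\in\Hom(\pi,Z)$, of order $r$ and with image $C\le Z$. We identify $B$ with $C$.

We recall some standard facts \cite{St,BFM}. Fix a maximal torus $T$, and let $\beta_i$ be the roots attached to the nodes of the extended Dynkin diagram. Define $m_i$ and $m_i^\vee$ by
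\[
\sum m_i\beta_i=0,\qquad\sum m_i^\vee\beta_i^\vee=0,\qquad m_0=m_0^\vee=1 .
\]
The nodes also label the vertices of the fundamental alcove. The support of a point $x$ of the alcove is the set of vertices of the smallest face containing it. Every element of finite order is conjugate to $s=\exp(2\pi ix)$ for a unique such $x$. The centralizer $G^s$ is connected, and its simple roots are the $\beta_i$ outside the support of $x$.

Multiplication of conjugacy classes by $z\in Z$ is an affine symmetry of the alcove. Its linear part is an element of the Weyl group which permutes the $\beta_i$; let $w_z\in G$ represent it. If $z$ fixes $x$ then $sw_zs^{-1}=zw_z$.

For an orbit $O$ of $C$ on the nodes, let $s_O$ correspond to the barycentre of the vertices in $O$, and set
\[
n_O:=\sum_{i\in O}m_i,\qquad n_O^\vee:=\sum_{i\in O}m_i^\vee,\qquad u_O:=(\alpha,\Int_{s_O})\in\hG .
\]
Then $\beta_i(s_O)$ equals $e^{2\pi\sqrt{-1}/n_O}$ for $i\in O$, and $1$ otherwise. The group
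\[
M_O:=\bG^{u_O}=\{(k,c)\in G\times C\mid s_Oks_O^{-1}=ck\}
\]
is generated by $G^{s_O}$ and the elements $(w_c,c)$. With $\omega=\alpha$, it defines a datum $D_O$. We call $O$ \textbf{admissible} if every prime factor of $n_O$ divides $r$.

\begin{proposition}\label{prop-alcove}
The group $A_{D_O}$ is cyclic of order $n_O$, generated by $u_O$. Up to isomorphism, the maximal data are the $D_O$ with $O$ admissible.
\end{proposition}

\begin{proof}
Here $A_D=\Sigma_D$. Let $(\alpha^j,\Int_t)$ act trivially on $M_O$. Then $t$ centralizes $G^{s_O}$, so $t\in T$ and $\beta_i(t)=1$ for $i\notin O$. It commutes with each $w_c$ modulo $Z$, so the numbers $\beta_i(t)$ with $i\in O$ are equal. Their common value is an $n_O$-th root of unity, because $\sum m_i\beta_i=0$. Hence $\Int_t$ is a power of $\Int_{s_O}$. It determines $\alpha^j$, since $M_O$ maps onto $C$. This proves the first statement.

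The highest root is reached from zero by adding simple roots one at a time, with all partial sums roots. So every $n_O$-th root of unity is an eigenvalue of $\Ad_{s_O}$. Every proper subgroup of $\langle u_O\rangle$ therefore has a strictly larger fixed subalgebra. Thus $D_O$ is maximal if and only if no proper subgroup of $\Z/n_O$ maps onto $\Z/r$, that is, if and only if $O$ is admissible.

Now let $D$ be maximal. As in Lemma \ref{lemma-supplement}, $\Sigma_D$ has a finite supplement, so it contains an element $u=(\alpha,\Int_s)$ of finite order. After conjugation, $s$ corresponds to a point $x$ of the alcove. Maximality gives $H=G^s$. Since $M\le\bG^u$ maps onto $C$, we get $M=\bG^u$, and $C$ fixes $x$. Choose an orbit $O$ in the support of $x$. The group $M$ is generated by $G^s\le G^{s_O}$ and the $(w_c,c)$, so $u_O\in\Sigma_D$. By maximality again, $M=M_O$.
\end{proof}

\begin{table}[ht]
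\small
\begin{tabular}{lllll}
Type & $C$ & $(n_O,n_O^\vee)$ & Components & Contained in $U(\Gamma)$\\ \hline
$A_{n-1}$ & $\Z/r$ & $(r,r)$ & $r$ & all\\
$B_n$, $n\ge2$ & $Z$ & $(2,2)^{n-1},(2,1)$ & $2n-1$ & all\\
$C_n$, $n$ odd & $Z$ & $(2,2),(4,2)^{(n-1)/2}$ & $n+1$ & $2$\\
$C_n$, $n$ even & $Z$ & $(2,2),(2,1),(4,2)^{n/2-1}$ & $n+1$ & $3$\\
$D_n$ & vector & $(2,2)^{\lfloor n/2\rfloor}$ & $2\lfloor n/2\rfloor$ & all\\
$D_n$, $n$ odd & $Z$ & $(4,4)^{(n-1)/2}$ & $2n-2$ & all\\
$D_n$, $n$ even & half-spin & $(2,2)^2,(4,4)^{n/2-2}$ & $3n/2-2$ & $4$\\
$D_n$, $n$ even & $Z$ & $(2,2),(4,4)^{n/2-1}$ & $3n/2-1$ & $2$\\
$E_6$ & $Z$ & $(3,3)^2$ & $6$ & all\\
$E_7$ & $Z$ & $(2,2)^2,(4,4)^2$ & $10$ & $4$
\end{tabular}
\medskip
\caption{The third column lists the admissible orbits modulo $Z$, with multiplicities as exponents. In type $D_n$ we take $n\ge4$, and name a subgroup of order two by the representation whose kernel it is.}\label{table}
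\end{table}

Inspection of the diagrams gives the third column of Table \ref{table}. The only orbits which are not admissible have $n_O=6$, in types $E_6$ and $E_7$. For an admissible orbit, either $n_O=r$, or $(n_O,r)=(4,2)$. In the second case the Weyl group contains $-1$, and we let $w_0\in G$ represent it.

\begin{theorem}\label{th-D}
We have $\cM^\Gamma=\bigcup_O\wM(D_O)$, where $O$ runs over the admissible orbits modulo $Z$. Each $\wM(D_O)$ is a union of irreducible components of $\cM^\Gamma$, of dimension $(2g-2)\dim G^{s_O}$, and no component occurs twice.
\begin{enumerate}
\item If $n_O=r$, there are $n_O^\vee$ components. They meet $\cM_{ss}$ and are contained in $U(\Gamma)$.
\item If $n_O\ne r$, there are $n_O^\vee/2+1$ components. They do not meet $\cM_{ss}$ and are not contained in $U(\Gamma)$.
\end{enumerate}
The totals are those of Table \ref{table}.
\end{theorem}

\begin{proof}
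By Theorem \ref{th-C} and Proposition \ref{prop-alcove}, it remains to count the isomorphism classes of pairs $(D_O,t)$.

An isomorphism $D_O\to D_{O'}$ conjugates $u_O$ to an element of $A_{D_{O'}}$ lying over $\alpha$. This is $u_{O'}$ or, in case (2), its inverse, which is conjugate to it by $w_0$. Hence $D_O\cong D_{O'}$ if and only if $O'$ is a $Z$-translate of $O$. Likewise, the automorphisms of $D_O$ act through the group generated by $G^{s_O}$, the $w_z$ with $zO=O$ and, in case (2), $w_0$.

The group $\pi_1(G^{s_O})$ is generated by the $\beta_i^\vee$ with $i\in O$, subject to $\sum_{i\in O}m_i^\vee\beta_i^\vee=0$. Its group of $C$-coinvariants is $\Z/n_O^\vee$. This is finite, so $[M_O,G^{s_O}]=G^{s_O}$. By Proposition \ref{prop-rep}, the topological types form a torsor under $\Z/n_O^\vee$, and the construction of this torsor is natural in the group. The $w_z$ act trivially on $\Z/n_O^\vee$, and $w_0$ acts by $-1$. Both counts therefore follow once we find one topological type fixed by all automorphisms.

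Suppose that $C$ is cyclic with generator $c$. Write $\alpha=c^{\,l}$ for a homomorphism $l:\pi\to\Z$. The representations $m^l$, with $m\in M_O$ over $c$, form a connected family which all automorphisms preserve. Their type is the required one.

Otherwise $G$ has type $D_n$ with $n$ even, and $C=Z$ has two generators $c_1,c_2$. Write $\alpha=c_1^{l_1}c_2^{l_2}$ with $l_i:\pi\to\Z$. Let $M_T$ be the group generated by $T$ and the $(w_c,c)$. It lies in every $M_O$ and is normalized by $w_0$.

The commutators of lifts of $c_1$ and $c_2$ to $M_T$ fill a coset of $[M_T,T]$ in $T$. Every $C$-invariant character of $T$ extends to $M_T$, through the action on the corresponding extremal weight line in an irreducible representation of $G$. These characters kill commutators and cut out $[M_T,T]$, so the coset is trivial. Choose commuting lifts $m_1,m_2$ and set $\rho_0:=m_1^{l_1}m_2^{l_2}$. For every $O$, the type of $\rho_0$ is fixed by conjugation by $M_O=G^{s_O}\langle m_1,m_2\rangle$.

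It remains to treat $w_0$. Let $O_*$ be the central node. Since $u_{O_*}$ has order two, $w_0$ centralizes it and so lifts to $M_{O_*}$. Thus $w_0$ fixes the type of $\rho_0$ in $M_{O_*}$. The types for $M_T$ form a torsor under the torsion subgroup of
\[
\Bigl(\bigoplus_O\Z\Bigr)\Big/\Z\cdot(n_O^\vee)_O .
\]
This subgroup has order two, with generator $(n_O^\vee/2)_O$, and it maps isomorphically to $\Z/n_{O_*}^\vee=\Z/2$. So the types for $M_T$ inject into those for $M_{O_*}$. Hence $w_0$ fixes the type of $\rho_0$ in $M_T$, and therefore in every $M_O$.
\end{proof}

\end{document}
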